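\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\ket}[1]{\left| #1 \right>}
\newcommand{\avg}[1]{\langle #1 \rangle}

\begin{document}

\title{Sharp bounds on the predictability of spin measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The unpredictability of measurements, proposed by Szab\'o, rises from $3$ to $4$ bits in the EPR experiment. We treat it as the sum of the entropies of the $x$, $y$ and $z$ outcomes. We show that its minimum for $N$ spins is $\lceil 3N/2\rceil$ bits, which settles the case of odd $N$, and we find all the minimizing states. In any state, measuring a Cartesian component of one spin raises it by at most one bit on average, and a Bell measurement does not raise it on average. These results follow from an exact formula for the largest average increase that a Pauli measurement can cause, valid for any weighted family of Pauli settings. For every such family we also express the optimal entropic uncertainty bound of $N$ copies through that of one copy and a count of dimensions. For any three stabilizer bases we solve the one-copy problem as well.
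\end{abstract}

\maketitle

Entropy tells how much is left open by the description of a physical system. The Shannon entropy $H$ refers to the outcomes of one measurement. The von Neumann entropy $S$ refers to the quantum state, and it vanishes if the state is pure. Yet a pure state leaves most outcomes uncertain, and a projective measurement with a recorded result turns it into another pure state. Thus $S$ registers neither this uncertainty nor its change. All entropies below are given in bits.

Szab\'o \cite{Szabo} proposed to add up the entropies of the independent observables of a system, including those that cannot be measured together. He called the sum unpredictability, $P$, and showed that it equals entropy in semiclassical statistical mechanics. For a spin-$1/2$ particle he obtained $2$ in the state $\ket{\uparrow}$ and $3$ in the fully mixed state. In the spin version \cite{Bohm} of the Einstein-Podolsky-Rosen (EPR) experiment he found that $P$ grows from $3$ in the singlet to $4$ after one spin is measured. He suggested that such growth may underlie the second law of thermodynamics.

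To extend his count to an arbitrary state of $N$ spins we put
\begin{equation}\label{Pspin}
P=H_x+H_y+H_z ,
\end{equation}
where $H_x$ is the joint entropy of the $x$ components of all the spins, and similarly for $y$ and $z$. This reproduces the four values above.

Lower bounds on such sums are known as entropic uncertainty relations. (See \cite{review} for a review.) The relation of Maassen and Uffink \cite{MU} states that any two terms of Eq.~(\ref{Pspin}) add up to at least $N$, so $P\geq 3N/2$. Its mixed-state form \cite{Berta} gives $P\geq 3(N+S)/2$. Ballester and Wehner \cite{BW} showed that $3N/2$ is attained for even $N$. For one spin S\'anchez \cite{Sanchez} proved $P\geq 2$, and Coles, Yu, Gheorghiu and Griffiths \cite{CYGG} proved $P\geq 2+S$. For odd $N\geq 3$ we know of no earlier determination of the minimum.

Schwonnek \cite{Schwonnek} proved that for two measurement bases the optimal bound is additive over subsystems. He also reported G\"uhne's observation that additivity fails for three, the example being the same gap between $3$ and $4$. Exact bounds are known for two stabilizer bases \cite{Niekamp} and for anticommuting observables \cite{WW}. Larger sets of unbiased bases have been studied in small dimensions, in part numerically \cite{Riccardi,Scacchetti}.

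We show that every state of $N$ spins satisfies
\begin{equation}\label{main}
P\geq \lceil 3N/2\rceil+S ,
\end{equation}
and we determine how much a Pauli measurement can increase $P$. The argument needs no special choice of observables, so we give it for arbitrary Pauli settings and return to Eq.~(\ref{Pspin}) afterwards.

Let a system $A$ consist of $n$ spins. We use the stabilizer formalism \cite{Gottesman}. Up to phases, the Pauli operators of $A$ form the binary vector space $V=\mathbb{F}_2^{2n}$. Its symplectic form $\omega(u,v)$ is $0$ if $u$ and $v$ commute and $1$ otherwise. For a subspace $U$ we write $d(U)$ for its dimension and $U^\perp$ for the subspace commuting with it, so $d(U^\perp)=2n-d(U)$. Any two subspaces obey
\begin{equation}\label{rank}
d(K)-d(K\cap U^\perp)=d(U)-d(K^\perp\cap U),
\end{equation}
as both sides equal the rank of $\omega$ on $K\times U$. We call $L$ commuting if $L\subseteq L^\perp$ and complete if $L=L^\perp$. The operators of a commuting subspace can be measured together, and inside an entropy $L$ stands for their joint outcome. The joint eigenstates of a complete subspace are stabilizer states, and they form a stabilizer basis.

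The system may be entangled with any finite-dimensional system $R$, such as other spins or an apparatus. The $i^{th}$ of finitely many settings consists of a commuting subspace $L_i\subseteq V$ and an arbitrary measurement $M_i$ on $R$ with finitely many outcomes. With weights $w_i>0$ we define
\begin{equation}\label{Pgen}
P=\sum_i w_i H(L_i,M_i), \qquad W=\sum_i w_i .
\end{equation}
The answers will be expressed by two functions of subspaces,
\begin{align}
F(U)&=\sum_i w_i\left[d(L_i\cap U)+d(L_i^\perp\cap U)-d(U)\right], \label{F}\\
G(C)&=\max_{D\subseteq C}F(D)-F(C). \label{G}
\end{align}

Suppose that a commuting subspace $C$ is measured in the state $\rho$ of $AR$. The outcome $s$, with projector $\Pi_s$ and probability $p_s$, leaves the state $\rho_s=\Pi_s\rho\Pi_s/p_s$. We write $\avg{\Delta P}=\sum_s p_sP(\rho_s)-P(\rho)$, and similarly for other quantities. \emph{Our first result is that in every state}
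\begin{equation}\label{law}
\avg{\Delta P}\leq G(C).
\end{equation}
\emph{For every choice of $L_i$, $w_i$ and $C$, equality holds for suitable $R$, $M_i$ and pure $\rho$. If all the $L_i$ are complete, then also}
\begin{equation}\label{lawS}
\avg{\Delta P}\leq G(C)+\frac{W}{2}\avg{\Delta S},\qquad \avg{\Delta S}\leq 0 .
\end{equation}

We begin the proof with a single setting $(L,M)$. Put
\[
L'=L\cap C^\perp,\quad C'=L^\perp\cap C,\quad \kappa=d(L)-d(L').
\]
Conjugation by an operator of $C$ leaves $\rho_s$ and $M$ unchanged, and it flips the signs of those operators of $L$ with which it anticommutes. By Eq.~(\ref{rank}) all the $2^\kappa$ sign patterns that are trivial on $L'$ arise in this way. Hence in $\rho_s$, given the outcomes of $L'$ and $M$, the outcome of $L$ is uniform over $2^\kappa$ values:
\begin{equation}\label{after}
H(L,M)_{\rho_s}=\kappa+H(L',M)_{\rho_s}.
\end{equation}
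As $L'$, $M$ and $C$ can be measured together, the average of Eq.~(\ref{after}) over $s$ is $\kappa+H(L',M|C)$. Entropies without a subscript refer to the initial state.

Let $E$ be any further quantum system, possibly trivial, correlated with $AR$. We use the uncertainty relation with quantum side information \cite{RB,Berta}. It states that if $X$ and $Z$ are the strings of $x$ and $z$ outcomes of $\kappa$ spins, then $H(X)+H(Z|E)\geq\kappa$ in every state. Since $\omega$ has rank $\kappa$ on $L\times C$, there are $u_1,\dots,u_\kappa\in L$ and $v_1,\dots,v_\kappa\in C$ with $\omega(u_a,v_b)=\delta_{ab}$. These are the $x$ and $z$ operators of $\kappa$ virtual spins. Therefore $H(L)+H(C|E)\geq\kappa$ in every state of $AE$.

Let $J$ be the joint outcome of $L'$, $C'$ and $M$. Both $L'$ and $C'$ commute with $L$ and with $C$, so $J$ can be measured first without disturbing either measurement. Applying the last inequality for each value of $J$ and averaging gives $H(L|J)+H(C|J,E)\geq\kappa$. By strong subadditivity, dropping a condition cannot decrease a conditional entropy. Thus
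\begin{equation}\label{step1}
H(L|L',M)\geq\kappa-H(C|C',E).
\end{equation}
The outcome of $L\cap C$ is a function of that of $L'$ and also of that of $C$. Consequently
\begin{equation}\label{step2}
H(L',M)=H(L\cap C)+H(L',M|C)+\delta ,
\end{equation}
where $\delta=I(L',M:C\,|\,L\cap C)\geq0$ is a conditional mutual information. The left sides of Eqs.~(\ref{step1}) and (\ref{step2}) add up to $H(L,M)$. Subtracting the average of Eq.~(\ref{after}) we obtain
\begin{multline}\label{single}
-\avg{\Delta H(L,M)}\geq H(L\cap C)+H(L^\perp\cap C|E)\\
-H(C|E)+\delta .
\end{multline}
Apart from $\delta$, the right side involves only commuting observables, all of them in $C$.

To sum Eq.~(\ref{single}) over the settings we need an inequality for functions $h$ on the subspaces of $C$ that satisfy $h(0)=0$ and
\begin{gather}
h(D)+h(D')\geq h(D+D')+h(D\cap D'), \label{submod}\\
0\leq h(D')-h(D)\leq d(D')-d(D)\ \ \text{if } D\subseteq D'. \label{mono}
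\end{gather}
Both $H(D)$ and $H(D|E)$ qualify, by strong subadditivity and because the outcomes are classical bits. So does their mean. For subspaces $K_1,\dots,K_r\subseteq C$ and numbers $a_j\geq0$ the inequality reads
\begin{equation}\label{BL}
\sum_j a_jh(K_j)-h(C)\geq\min_{D\subseteq C}\phi_a(D),
\end{equation}
where
\[
\phi_a(D)=\sum_j a_j\left[d(K_j)-d(K_j\cap D)\right]-d(C)+d(D).
\]
For Shannon entropy this is the entropic form \cite{CCE} of the Brascamp-Lieb inequality on a finite group \cite{Christ}. As we need it with side information, we repeat the critical-subspace argument of Refs.~\cite{BCCT,Christ} using only Eqs.~(\ref{submod}) and (\ref{mono}).

We use induction on $d(C)$, the case $C=0$ being trivial. It suffices to show that $T=\sum_j a_jh(K_j)-h(C)-t$ is nonnegative on the polyhedron of points $(a,t)$ with $a_j\geq0$ and $t\leq\phi_a(D)$ for all $D$. Since $t\leq\phi_a(C)=0$, the polyhedron contains no line and the affine function $T$ is bounded below on it. Its minimum is therefore attained at a vertex.

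Suppose that at this vertex $t=\phi_a(D)$ for some $D$ other than $0$ and $C$. The function $\bar h(U/D)=h(U)-h(D)$ on the subspaces of $C/D$ has the same properties as $h$. By Eq.~(\ref{submod}),
\begin{align*}
T+t\geq{}&\Big[\sum_j a_jh(K_j\cap D)-h(D)\Big]\\
&+\Big[\sum_j a_j\bar h\big((K_j+D)/D\big)-\bar h(C/D)\Big].
\end{align*}
By induction the first bracket is at least $\min_{D'\subseteq D}\phi_a(D')-\phi_a(D)\geq0$, and the second is at least $\min_{D'\supseteq D}\phi_a(D')\geq t$. Hence $T\geq0$.

If there is no such $D$, at most two constraints on $t$ are active. A vertex needs $r+1$ active constraints, so at most one $a_j$ is nonzero, and $T+t=ah(K)-h(C)$. By Eq.~(\ref{mono}) this is at least $d(K)-d(C)=\phi_a(K)$ if $a\geq1$, and at least $ad(K)-d(C)=\phi_a(0)$ if $a\leq1$. Again $T\geq0$, which proves Eq.~(\ref{BL}).

Now take for the $K_j$ the subspaces $L_i\cap C$ and $L_i^\perp\cap C$, each with coefficient $w_i/W$. Then $W\phi_a(D)=F(C)-F(D)$, so
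\begin{equation}\label{sum}
\sum_i w_i\left[h(L_i\cap C)+h(L_i^\perp\cap C)-h(C)\right]\geq-G(C).
\end{equation}
With trivial $E$ and $h=H$, Eqs.~(\ref{single}) and (\ref{sum}) give Eq.~(\ref{law}). If $L_i=L_i^\perp$, let $E$ purify $\rho$ and choose $h(D)=[H(D)+H(D|E)]/2$. The same two equations give
\[
-\avg{\Delta P}\geq-G(C)+\frac{W}{2}\left[H(C)-H(C|E)\right].
\]
The bracket is nonnegative and equals the average decrease of the entropy of $E$. The state of $ARE$ is pure both before the measurement and after each outcome, so this decrease is $-\avg{\Delta S}$. This proves Eq.~(\ref{lawS}).

To reach equality in Eq.~(\ref{law}), let $R$ be a copy of $A$ with $M_i=L_i$. For a commuting subspace $D$ define
\begin{equation}\label{Lambda}
\Lambda_D=\{(u,v):\ u,v\in D^\perp,\ u+v\in D\}\subseteq V\oplus V .
\end{equation}
It is commuting and has dimension $2n$, so it is complete. For every subspace $K\subseteq V$,
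\begin{equation}\label{count}
d\big((K\oplus K)\cap\Lambda_D\big)=d(K\cap D^\perp)+d(K\cap D).
\end{equation}
By Eq.~(\ref{after}), a commuting subspace $U$ has entropy $d(U)-d(U\cap\Lambda_D)$ in an eigenstate of $\Lambda_D$. With Eqs.~(\ref{rank}) and (\ref{count}), every such eigenstate has
\begin{equation}\label{PLambda}
P=\sum_i w_id(L_i)-F(D).
\end{equation}
Let $D\subseteq C$. The space $\Lambda_C$ is spanned by $C\oplus0$ and by the vectors $(u,u)$ with $u\in C^\perp$. The latter lie in $\Lambda_D$ and commute with $C\oplus 0$. Measuring $C$ on the first copy therefore turns an eigenstate of $\Lambda_D$ into one of $\Lambda_C$, and $P$ grows by $F(D)-F(C)$. The best choice of $D$ gives $G(C)$. This completes the proof of the first result.

Next let $c_N$ denote the minimum of $P$ over all states of $N$ copies of $A$. Here the $i^{th}$ setting measures $L_i$ on every copy, and the entropy is that of the joint outcome. \emph{Our second result is that for all settings and weights}
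\begin{gather}
c_2=\sum_i w_id(L_i)-\max_{U\subseteq V}F(U), \label{c2}\\
c_N=\begin{cases} Nc_2/2 & \text{for even } N,\\
c_1+(N-1)c_2/2 & \text{for odd } N.\end{cases} \label{cN}
\end{gather}
Thus entanglement within pairs of copies accounts for the whole failure of additivity.

To prove it, note that Eq.~(\ref{rank}) implies $F(U^\perp)=F(U)$. Moreover $K\cap(U+U')$ contains $(K\cap U)+(K\cap U')$ for every $K$, so
\[
F(U+U')+F(U\cap U')\geq F(U)+F(U').
\]
If $U$ maximizes $F$, then so does $U^\perp$, and hence so does the commuting subspace $D=U\cap U^\perp$.

Let $F_2$ be the function (\ref{F}) for two copies. For a subspace $Y\subseteq V\oplus V$, let $Y_1=\{u:(u,0)\in Y\}$ and let $Y_2$ be the projection of $Y$ onto the second copy. Then $d(Y)=d(Y_1)+d(Y_2)$ and
\[
d\big((K\oplus K)\cap Y\big)\leq d(K\cap Y_1)+d(K\cap Y_2).
\]
It follows that $F_2(Y)\leq F(Y_1)+F(Y_2)\leq2F(D)$. On the other hand Eq.~(\ref{count}) gives $F_2(\Lambda_D)=F(D^\perp)+F(D)=2F(D)$. Hence $G(\Lambda_D)=0$.

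By Eq.~(\ref{law}), measuring $\Lambda_D$ on two of the $N$ copies does not increase $P$ on average. It leaves these two in a pure state with the value (\ref{PLambda}), uncorrelated with the other copies. Since $P$ is additive on product states, $c_N\geq\sum_iw_id(L_i)-F(D)+c_{N-2}$, and a product state attains equality. With $c_0=0$ this proves Eqs.~(\ref{c2}) and (\ref{cN}).

\emph{Our third result is that for three complete settings with any weights, $c_1$ is attained by a stabilizer state. For unit weights}
\begin{equation}\label{three}
c_N=\lceil Nc_2/2\rceil .
\end{equation}

We first treat one spin with the settings $x$, $y$, $z$. A $\pm1$ outcome with mean $\mu$ has entropy $1-f(\mu^2)$, where $f(y)=\sum_{k\geq1}y^k/[2k(2k-1)\ln2]$. All the coefficients are positive, so for the Bloch vector $\mathbf{b}$
\begin{equation}\label{qubit}
\sum_i(1-H_i)=\sum_i f(b_i^2)\leq f(|\mathbf{b}|^2)=1-S ,
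\end{equation}
with equality exactly if at most one $b_i$ is nonzero. This is the known one-spin relation \cite{Sanchez,CYGG}. As $1-H_i\geq0$, it gives $c_1=W-\max_iw_i$, attained by an eigenstate of one component. For unit weights $F(0)=F(V)=0$, and $F=-1$ on the three one-dimensional subspaces. So $c_1=2$ and $c_2=3$.

In every other case with $n\geq1$ there is a commuting $C\neq0$ with $G(C)=0$. If some $w_i\geq W/2$, take a nonzero $v\in L_i$. If all weights are below $W/2$ and two settings share a nonzero vector, take it as $v$. In both cases $C=\{0,v\}$ has $F(C)=2\sum_{i:\,v\in L_i}w_i-W\geq0$, so $G(C)=0$.

Otherwise all weights are below $W/2$, the $L_i$ intersect pairwise in $0$, and $n\geq2$. Then $V=L_1\oplus L_2$. Write $v\in L_3$ as $v_1+v_2$ accordingly, and put $q(v)=\omega(v_1,v_2)$. The function $q$ is linear on $L_3$, because $q(v+v')+q(v)+q(v')=\omega(v,v')=0$. As $n\geq2$, it vanishes on some $v\neq0$. The subspace $C=\{0,v_1,v_2,v\}$ is commuting and meets each $L_i$ in one dimension. Thus $F(C)=0$, its one-dimensional subspaces have $F=2w_i-W<0$, and $G(C)=0$.

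By Eq.~(\ref{law}) the minimum of $P$ is attained on a state with a definite outcome of $C$. For each outcome these states form a system of $n-d(C)$ virtual spins with Pauli space $C^\perp/C$. On it $L_i$ induces the setting $((L_i\cap C^\perp)+C)/C$, which is complete by Eq.~(\ref{rank}). The outcome of $C$ affects only signs, which relabel the results. By Eq.~(\ref{after}), $P$ exceeds the unpredictability of the virtual system by the constant $g=\sum_iw_i\kappa_i$. Denoting the minima of the virtual system by primes, we have $c_1=g+c_1'$. Measuring $C$ on two copies in turn gives likewise $c_2=2g+c_2'$.

Repeating the reduction we end with no spin, or with one spin and its three components. Stabilizer states of the virtual system are stabilizer states of $A$, so one of these attains $c_1$. For unit weights every $g$ is an integer, and the final pair $(c_1',c_2')$ is $(0,0)$ or $(2,3)$. Hence $c_2$ is an integer and $c_1=\lceil c_2/2\rceil$. Equation (\ref{three}) now follows from Eq.~(\ref{cN}).

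Mutually unbiased stabilizer bases share no nontrivial Pauli operator. Then $d(L_i\cap U)+d(L_j\cap U)\leq d(U)$ for $i\neq j$, so $\max F=0$ for unit weights. By Eqs.~(\ref{c2}) and (\ref{three}), \emph{any} three such bases of $n$ spins have the minimal entropy sum $\lceil3n/2\rceil$. In dimension $8$, for instance, it is $5$ bits, whereas the Maassen-Uffink relation gives $4.5$. This also completes a result on the locking of information. If a state is drawn uniformly from the $x$, $y$ and $z$ product bases of $N$ spins, the accessible information is $N-\frac13\min P$, which is $N/2$ for even $N$ \cite{BW}. For odd $N$ we obtain $N/2-1/6$.

We now return to Eq.~(\ref{Pspin}), where $W=3$. One Cartesian component of one spin has $G=1$. Applying Eq.~(\ref{lawS}) successively to $m$ spins, each measured along a coordinate axis, we find
\begin{equation}\label{local}
\avg{\Delta P}\leq m+\tfrac32\avg{\Delta S}\leq m .
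\end{equation}
Measuring one spin from each of $m$ singlets attains this bound. The one bit found in Ref.~\cite{Szabo} is thus the largest average increase that such a measurement of one spin can cause, whatever the spin is entangled with.

The Bell measurement of two spins is the measurement of $\Lambda_0$. It has $G=0$, since $D=0$ maximizes $F$ for one spin. Hence in every state
\begin{equation}\label{Bell}
\avg{\Delta P}\leq\tfrac32\avg{\Delta S}\leq\avg{\Delta S}\leq0 .
\end{equation}
Perform it on $\lfloor N/2\rfloor$ disjoint pairs. The average of $P-S$ does not grow. In the end each pair contributes $3$ to $P-S$, and an unpaired spin contributes at least $2$ by Eq.~(\ref{qubit}). This proves Eq.~(\ref{main}). For even $N$ a product of singlets attains equality. For odd $N$, singlets and one spin partly or fully polarized along $z$ attain it for every $S$ between $0$ and $1$. At larger $S$ the known bound $3(N+S)/2$ is the stronger one.

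The most predictable states can be listed. \emph{Up to a Pauli operator and a cyclic permutation of the axes, the states with $P=\lceil3N/2\rceil$ are exactly}
\begin{equation}\label{code}
\ket{Q}=2^{-d(Q)/2}\sum_{b\in Q}\ket{b},
\end{equation}
\emph{where $\ket{b}$ is the $z$ basis and $Q\subseteq\mathbb{F}_2^N$ is a linear code of dimension $\lfloor N/2\rfloor$ contained in its dual code $Q^*$.}

We first show that, after permuting the axes cyclically, a minimizing state has $H_z=\lfloor N/2\rfloor$ and $H_x+H_z=N$. For even $N$ the three Maassen-Uffink relations force all three entropies to be $N/2$. For odd $N$ let $C$ be the Bell measurement of $(N-1)/2$ pairs, and let $R$ be the last spin. Let $s_i$ be the outcome of $L_i\cap C$. Any two of $s_x,s_y,s_z$ determine $s$. Equation (\ref{single}) with trivial $E$ reads
\begin{equation}\label{eq}
-\avg{\Delta H_i}\geq2H(s_i)-H(s)+I(M_i:s|s_i).
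\end{equation}
Summing over $i$ gives
\[
-\avg{\Delta P}\geq\sum_{i<j}I(s_i:s_j)+\sum_iI(M_i:s|s_i).
\]
A minimizing state has $\avg{\Delta P}\geq0$, so every term vanishes. Thus the $s_i$ are pairwise independent, and the distribution of $M_i$ given $s$ depends on $s_i$ only. Every $\rho_s$ is also minimizing, so by Eq.~(\ref{qubit}) its last spin is fully polarized along a coordinate axis.

Suppose that this axis were $i$ for an outcome $s$ and $j\neq i$ for an outcome $s'$. By independence, the outcome $s''$ with $s''_i=s_i$ and $s''_j=s'_j$ has positive probability. It would make two components of the last spin certain, which is impossible. The axis is therefore fixed, and we call it $z$. Independence also gives $H(s_i)=H(s)/2$, so $\avg{\Delta H_i}\leq0$ by Eq.~(\ref{eq}). These three changes add up to zero, so each is zero. Hence $H_z=(N-1)/2$ and $H_x=(N+1)/2$, as after the measurement.

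The equality $H_x+H_z=N$ is known to hold exactly for the uniform superpositions $\ket{Q}$ over linear subspaces $Q$, up to Pauli operators \cite{Abdelkhalek}. Such a state is stabilized by the $x$ strings in $Q$ and the $z$ strings in $Q^*$. It has $H_z=d(Q)$ and $H_y=N-d(Q\cap Q^*)$, so $P=2N-d(Q\cap Q^*)$. With $d(Q)=\lfloor N/2\rfloor$ this is minimal if and only if $Q\subseteq Q^*$. The list is therefore complete.

The EPR experiment extends to all these states. Let $m$ of the $N$ spins be measured one by one along arbitrary axes. Each is left in a pure state, uncorrelated with the others. By Eq.~(\ref{main}) the final state has $P\geq2m+\lceil3(N-m)/2\rceil$. Starting from any minimizing state, every outcome therefore gives
\begin{equation}\label{second}
\Delta P\geq\begin{cases}\lceil m/2\rceil&\text{for even } N,\\
\lfloor m/2\rfloor&\text{for odd } N.\end{cases}
\end{equation}
Equality is reached by a product of singlets, with one spin $\ket{\uparrow}$ added if $N$ is odd. One measures along $z$, taking the unpaired spin first and then the singlets one after the other. For even $N$ and one spin measured along a coordinate axis, Eqs.~(\ref{local}) and (\ref{second}) show that every outcome raises $P$ by exactly one bit. The step from $3$ to $4$ is the case $N=2$.

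Our upper bounds on $\avg{\Delta P}$ concern Pauli measurements only. By Eq.~(\ref{qubit}), a singlet measured along an oblique axis gains more than one bit if the coordinate frame is kept fixed. We have also not determined $c_1$ for general families of four or more settings, although Eqs.~(\ref{c2}) and (\ref{cN}) hold for them.

The suggested link with the second law thus holds in a restricted form. By Eq.~(\ref{second}), measuring single spins in a most predictable state never lowers $P$, and it must raise $P$ if $N$ is even or if at least two spins are measured. The increase is not a property of measurement as such. By Eq.~(\ref{Bell}) a Bell measurement obeys the opposite law in every state, and applied to the final state $\ket{\uparrow\downarrow}$ of the EPR experiment it brings $P$ back from $4$ to $3$. In general, a Pauli measurement can increase unpredictability on average, for some state and some system $R$, if and only if $G(C)>0$.

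\end{document}
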